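\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Lattice Gabor systems in $L^p$]{Linear independence of lattice Gabor systems in $L^p$, up to the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Linnell's theorem on the linear independence of lattice Gabor systems to $L^p(\R^d)$, for every phase space lattice and every $0<p<\infty$ with $\frac{2(d-1)}{d}\le p\le\frac{2d}{d-1}$. The upper endpoint is sharp. The lower restriction is vacuous for $d=1$ and can be dropped for product lattices, so in these cases we obtain the exact range of exponents. We also find the optimal lower bound for the growth of a window with a lattice dependence, and determine the modulation spaces in which the theorem holds.
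\end{abstract}

\maketitle

\section{Introduction}

For a point $z=(x,y)$ of the phase space $\R^d\times\R^d$, let $\pi(z)$ be the time-frequency shift
\[\pi(z)f(t):=e^{2\pi i y\cdot t}f(t-x).\]
The \emph{Gabor system} generated by a window $f$ and a set $A\subset\R^d\times\R^d$ is the family $\G(f,A):=(\pi(a)f)_{a\in A}$. Heil, Ramanathan, and Topiwala \cite{HRT} conjectured that this family is linearly independent whenever $A$ is finite and $0\ne f\in L^2$. The conjecture was recently disproved by Faulhuber, Petersen, van Velthoven, and Voigtlaender \cite{FPVV}, and it is now known that four shifts of a Schwartz function can be dependent \cite{Ou,DDSWY}. Thus for general $A$ no integrability condition on the window guarantees independence. The situation is different in a \emph{lattice}, that is, a discrete subgroup of full rank.

\begin{theorem}[Linnell \cite{Li}]\label{linnell}
If $A$ is a finite subset of a translate of a lattice in $\R^d\times\R^d$, then $\G(f,A)$ is linearly independent for every nonzero $f\in L^2(\R^d)$.
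\end{theorem}

Other proofs were found by Bownik and Speegle \cite{BS} for $d=1$, by Demeter and Gautam \cite{DG} for product lattices $\Gamma_1\times\Gamma_2$ and their symplectic images, and by Enstad and van Velthoven \cite{EV} in general.

How much decay does a lattice really require of the window? Demeter and Gautam showed that for product lattices one may replace $L^2$ by $L^p$, $0<p\le2$. In dimension one, Antezana, Bruna, and Pujals \cite{ABP} treated all lattices for $1\le p\le2$, and product lattices for $2<p<\infty$. For translations alone the critical exponent is known: by work of Edgar and Rosenblatt \cite{ER} and Rosenblatt \cite{Ro}, the translates of a nonzero $f\in L^p(\R^d)$, $d\ge2$, are independent for $1\le p\le\frac{2d}{d-1}$, and this fails for all larger $p$. The same threshold governs convolution equations on $\Z^d$ \cite{Pu,LP}. These last results rest on the Fourier transform, and so on the commutativity of translations.

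Our main result reaches the same exponent for arbitrary phase space lattices. For $d=1$ we read $\frac{2d}{d-1}$ as $\infty$.

\begin{theorem}\label{main}
Let $\Gamma$ be a lattice in $\R^d\times\R^d$, let $A$ be a finite subset of a translate of $\Gamma$, and let $0\ne f\in L^p(\R^d)$ with $0<p<\infty$. Then $\G(f,A)$ is linearly independent provided that
\begin{equation}\label{range}
\frac{2(d-1)}{d}\le p\le\frac{2d}{d-1}.
\end{equation}
If the projection of $\Gamma$ to the first factor $\R^d$ is discrete, in particular if $\Gamma$ is a product lattice, then the lower bound on $p$ may be omitted.

The upper bound is sharp: for $d\ge2$ the conclusion fails in every product lattice for every $p>\frac{2d}{d-1}$. For $p=\infty$ it fails in every lattice, in all dimensions.
\end{theorem}

This gives the exact range of $p$ for every lattice in $\R\times\R$, and for every product lattice in any dimension. For $d=2$ and $p\ge1$, it shows that Theorem \ref{linnell} holds in $L^p$ if and only if $p\le4$. We do not know whether the lower bound in \eqref{range} can always be removed; see Remark \ref{gap}.

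For $p\ge2$ the theorem is a consequence of the following growth estimate, which is optimal for each individual lattice. Here $B_R$ is the ball of radius $R$ about the origin.

\begin{theorem}\label{growth}
Let $\Gamma$ be a lattice in $\R^d\times\R^d$ and let $0\ne f\in L^2_{\rm loc}(\R^d)$. If $\G(f,A)$ is linearly dependent for some finite subset $A$ of a translate of $\Gamma$, then
\begin{equation}\label{linear}
\liminf_{R\to\infty}\frac1R\int_{B_R}|f|^2>0.
\end{equation}
For every $\Gamma$ there is such an $f$ which is smooth and bounded, with $\int_{B_R}|f|^2=O(R)$.
\end{theorem}

In particular, lattice Gabor systems with nonzero windows in $C_0(\R)$ are independent. Estimate \eqref{linear} is a noncommutative counterpart of H\"ormander's lower bounds for solutions of constant coefficient equations \cite{Ho}.

The method applies to distributions as well. Fix a Gaussian $g_0$ and put $Vf(z):=\langle f,\pi(z)g_0\rangle$. For $1\le p,q\le\infty$, the \emph{modulation space} $M^{p,q}(\R^d)$ consists of the tempered distributions $f$ for which $\big\|\,\|Vf(x,y)\|_{L^p_x}\big\|_{L^q_y}$ is finite. On this scale we obtain a complete answer.

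\begin{theorem}\label{modulation}
Let $1\le p,q\le\infty$. Theorem \ref{linnell} holds with $M^{p,q}(\R^d)$ in place of $L^2(\R^d)$ if and only if $p,q<\infty$ and
\[\Big(1-\frac2p\Big)_++\Big(1-\frac2q\Big)_+\le\frac1d.\]
\end{theorem}

Our starting point is an observation of Thiele, reported in \cite{DG}: one dependence relation forces the roughly $n^{2d}$ shifts of $f$ in a lattice box of side $n$ to span only $O(n^{2d-1})$ dimensions. Thiele derived a contradiction for windows with enough time-frequency decay. Related boundary counts, combined with von Neumann dimension, underlie \cite{El}, \cite{DG}, and \cite{EV}. We combine the count instead with the elementary inequality
\begin{equation}\label{ranktrace}
|\tr M|^2\le\rank(M)\sum_{i,j}|M_{ij}|^2,
\end{equation}
a familiar way of bounding ranks in combinatorics (see \cite{Al}). This allows us to test the shifts of $f$ against arbitrary linear functionals, and no Hilbert space containing $f$ is needed.

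We use three families of functionals. Smooth test functions give Theorems \ref{growth} and \ref{modulation}. Point evaluations give a mean value inequality, which limits the size of the singularities of $f$ when $p<2$. Finally, test functions cut off so as to avoid these singularities give the lower part of the range \eqref{range}.

We write $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, constants may depend on the lattice, the set $A$, the exponents, and the fixed functions in play, but never on the scale $n$. The symbol $|E|$ denotes cardinality or Lebesgue measure, and $\chi_E$ is the indicator function of $E$.

\section{Preliminary reductions}

Metaplectic operators are in general unbounded on $L^p$ for $p\ne2$, so we cannot use them to change the lattice. The only algebraic fact we need is the composition law
\begin{equation}\label{composition}
\pi(x,y)\pi(x',y')=e^{-2\pi i x\cdot y'}\pi(x+x',y+y').
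\end{equation}
Suppose that $A\subset z+\Gamma$ is finite and $\G(f,A)$ is dependent. Applying $\pi(-z)$ and discarding zero coefficients, we may assume that
\begin{equation}\label{relation}
\sum_{a\in A}c_a\pi(a)f=0,\qquad \emptyset\ne A\subset\Gamma,\quad c_a\ne0\text{ for all }a\in A.
\end{equation}
This equation makes sense for tempered distributions, for measurable functions modulo null sets, and for functions defined everywhere.

Write $\gamma=(x_\gamma,y_\gamma)$ for $\gamma\in\Gamma$, and let $X_\Gamma:=\{x_\gamma:\gamma\in\Gamma\}$. This is a countable subgroup of $\R^d$, which may be dense. If \eqref{relation} holds almost everywhere, then it holds outside an $X_\Gamma$-invariant null set. After redefining $f$ to be zero on that set, \emph{the relation holds at every point}. We use such a representative whenever we evaluate $f$ pointwise.

Fix a $\Z$-basis of $\Gamma$. For $n\ge1$, let $Q_n$ be the set of lattice points whose coordinates all lie in $[-n,n]$. Then $|Q_n|=(2n+1)^{2d}$, $Q_n\pm Q_m=Q_{n+m}$, and $|\gamma|\lesssim n$ on $Q_n$. Since $\Gamma$ is uniformly separated, comparing volumes gives
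\begin{equation}\label{slab}
|\{\gamma\in Q_n: x_\gamma\in B\}|\lesssim n^d,
\end{equation}
uniformly over balls $B\subset\R^d$ of radius $1$.

\section{Proof of the main theorem}

The independence statements of the introduction all come from the following inequality. The auxiliary lemmas quoted in this section are proved in Section \ref{aux}.

\begin{theorem}\label{key}
Suppose that $f$ satisfies \eqref{relation}, in any of the three senses above. Let $\ell_\gamma$, $\gamma\in Q_n$, be linear functionals on the span of $\G(f,Q_n)$. Then
\[
n\,\bigg|\frac1{|Q_n|}\sum_{\gamma\in Q_n}\ell_\gamma\big(\pi(\gamma)f\big)\bigg|^2
\le\frac{C}{|Q_n|}\sum_{\gamma,\gamma'\in Q_n}\big|\ell_{\gamma'}\big(\pi(\gamma)f\big)\big|^2,
\]
where $C$ depends only on $A$ and the chosen basis of $\Gamma$.
\end{theorem}

\begin{proof}
To verify \eqref{ranktrace}, let $P$ be the orthogonal projection onto the range of the square matrix $M$. Then $\tr M=\tr(PM)$, and we apply the Cauchy--Schwarz inequality for the Hilbert--Schmidt inner product.

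Put $v_\gamma=\pi(\gamma)f$. Applying $\pi(\gamma)$ to \eqref{relation} and using \eqref{composition}, we get a linear relation among the vectors $v_{\gamma+a}$, $a\in A$, with all coefficients nonzero. By Lemma \ref{dimension}, the vectors $v_\gamma$, $\gamma\in Q_n$, span a space of dimension at most $Cn^{2d-1}$. Hence the matrix $M=(\ell_{\gamma'}(v_\gamma))_{\gamma,\gamma'\in Q_n}$ has rank at most $Cn^{2d-1}\le C|Q_n|/n$. Now use \eqref{ranktrace}.
\end{proof}

Take $\ell_\gamma(h)=\langle h,\pi(\gamma)g\rangle$, where either $f$ is locally integrable and $g\in C_c^\infty$, or $f$ is tempered and $g$ is a Schwartz function. Then $\ell_\gamma(\pi(\gamma)f)=\langle f,g\rangle$ and $|\ell_{\gamma'}(\pi(\gamma)f)|=|\langle f,\pi(\gamma'-\gamma)g\rangle|$. Therefore
\begin{equation}\label{smooth}
n\,|\langle f,g\rangle|^2\le C\sum_{\gamma\in Q_{2n}}|\langle f,\pi(\gamma)g\rangle|^2,
\end{equation}
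with $C$ independent of $g$.

\begin{proof}[Proof of Theorem \ref{growth}]
Choose $g\in C_c^\infty$ with $\langle f,g\rangle=1$. The functions $\pi(\gamma)g$, $\gamma\in Q_{2n}$, are supported in $B_{C_1n}$ for some constant $C_1$. By \eqref{smooth} and Lemma \ref{bessel}, applied to $f\chi_{B_{C_1n}}$,
\[n\lesssim\int_{B_{C_1n}}|f|^2\qquad(n\ge1).\]
This gives \eqref{linear}.

For the last assertion, choose $\gamma\in\Gamma$ with $x_\gamma\ne0$ and a nonzero $\varphi\in C_c^\infty$ whose support has diameter less than $|x_\gamma|$. The terms of $f=\sum_{k\in\Z}\pi(\gamma)^k\varphi$ have disjoint supports, of which $O(R)$ meet $B_R$ for $R\ge1$. Clearly $\pi(\gamma)f=f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in L^p$ satisfy \eqref{relation}. We show that $f=0$ in each of three cases.

\smallskip
\emph{Case 1: $2\le p\le\frac{2d}{d-1}$ and $p<\infty$.}
Given $\varepsilon>0$, choose $R_0$ with $\|f\|_{L^p(\R^d\setminus B_{R_0})}\le\varepsilon$. By H\"older's inequality,
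\[\int_{B_R}|f|^2\le\int_{B_{R_0}}|f|^2+\varepsilon^2|B_R|^{1-2/p}.\]
Since $d(1-2/p)\le1$ and $\varepsilon$ is arbitrary, the left side is $o(R)$. Theorem \ref{growth} gives $f=0$.

\smallskip
For $p<2$ the difficulty lies in the local singularities of $f$. We measure them with the maximal function
\[f_n^*(t):=\max_{\gamma\in Q_n}|f(t-x_\gamma)|.\]
For an arbitrary $L^p$ function, \eqref{slab} bounds the integral of $(f_n^*)^p$ over a unit ball by $O(n^d)$. For a solution of \eqref{relation}, Lemma \ref{maximal} saves a factor of $n$:
\begin{equation}\label{max}
\int_B(f_n^*)^p\lesssim n^{d-1},\qquad\text{uniformly over balls $B$ of radius $1$.}
\end{equation}

\smallskip
\emph{Case 2: $0<p<2$, and either $d=1$ or $X_\Gamma$ is discrete.}
We claim that $f^*(t):=\sup_{x\in X_\Gamma}|f(t-x)|$ is finite almost everywhere. For $d=1$ this follows from \eqref{max} by monotone convergence. If $X_\Gamma$ is discrete, it follows from the local integrability of $\sum_{x\in X_\Gamma}|f(t-x)|^p$.

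For each $K>0$ the set $\{f^*\le K\}$ is $X_\Gamma$-invariant, so $f\chi_{\{f^*\le K\}}$ also satisfies \eqref{relation}. This function is bounded and lies in $L^p$, hence in $L^2$. It vanishes by Case 1. Letting $K\to\infty$ gives $f=0$.

\smallskip
\emph{Case 3: $d\ge2$ and $\frac{2(d-1)}d\le p<2$.}
Here $p\ge1$, so $f$ is locally integrable. Suppose $f\ne0$, and choose $g\in C_c^\infty$, supported in a ball $B$ of radius $1$, with $\langle f,g\rangle=1$. For a constant $K$ to be fixed below, set
\[H_n:=(Kn^{d-1})^{1/p},\qquad E_n:=\{t: f_n^*(t)\le H_n\}.\]
We apply Theorem \ref{key} to the functionals
\[\ell_\gamma(h):=\langle\chi_{E_n}h,\pi(\gamma)g\rangle.\]

The diagonal terms are
\[\ell_\gamma\big(\pi(\gamma)f\big)=\int_{E_n-x_\gamma}f\bar g=1-\int_{B\setminus(E_n-x_\gamma)}f\bar g.\]
By \eqref{max} and Chebyshev's inequality, $|(B+x_\gamma)\setminus E_n|\lesssim1/K$, uniformly in $n$ and $\gamma$. Since $f\bar g$ is integrable, we can fix $K$, independently of $n$, so that all diagonal terms have real part at least $1/2$.

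For $\gamma\in Q_n$ we have $|\pi(\gamma)f|\le H_n$ on $E_n$. Thus Lemma \ref{bessel} yields
\[\sum_{\gamma'\in Q_n}\big|\ell_{\gamma'}\big(\pi(\gamma)f\big)\big|^2\lesssim\|\chi_{E_n}\pi(\gamma)f\|_2^2\le\int_{\{|f|\le H_n\}}|f|^2.\]
Theorem \ref{key} now gives
\begin{equation}\label{truncated}
n\lesssim\int_{\{|f|\le H_n\}}|f|^2
=H_n^{2-p}\int_{\{|f|\le H_n\}}|f|^p\Big(\frac{|f|}{H_n}\Big)^{2-p}.
\end{equation}
As $n\to\infty$ we have $H_n\to\infty$, so the last integral tends to zero by dominated convergence. The hypothesis on $p$ says exactly that $(d-1)(2-p)/p\le1$, whence $H_n^{2-p}\lesssim n$. The right side of \eqref{truncated} is therefore $o(n)$, a contradiction.

\smallskip
\emph{Sharpness.}
The bounded example was given in Theorem \ref{growth}. For $d\ge2$ and $\Gamma=\Gamma_1\times\Gamma_2$ we use the known construction for translations \cite{ER,Pu}. Let $b_1,\dots,b_d$ be a basis of $\Gamma_1$, and let $(u_j)$ be the sequence of Lemma \ref{example} with $k=d$. For a nonzero $\varphi\in C_c^\infty$ with sufficiently small support, put
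\[f(t)=\sum_{j\in\Z^d}u_j\,\varphi(t-j_1b_1-\dots-j_db_d).\]
Then $f\ne0$ and $\sum_i\big(f(t+b_i)+f(t-b_i)\big)=(2d-1)f(t)$. Moreover $|f(t)|\lesssim(1+|t|)^{-(d-1)/2}$, so $f\in L^p$ for every $p>\frac{2d}{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modulation}]
We use the inclusions $M^{p,q}\subset M^{\tilde p,\tilde q}$ for $p\le\tilde p$ and $q\le\tilde q$ \cite[Theorem 12.2.2]{Gr}. For sufficiency we may thus assume that $2\le p,q<\infty$ and that
\[\kappa:=d(1-2/p)+d(1-2/q)\le1.\]
Suppose that $0\ne f\in M^{p,q}$ satisfies \eqref{relation}. Choose a ball $U\subset\R^{2d}$ with $\int_U|Vf|^2>0$. Apply \eqref{smooth} with $g=\pi(z)g_0$ and integrate over $z\in U$. The balls $U+\gamma$ have bounded overlap, so for some $C_1$ we get
\[n\lesssim\int_{|z|\le C_1n}|Vf(z)|^2\,dz.\]
Since $p,q<\infty$, the mixed norm of $Vf$ outside a large ball is at most any given $\varepsilon$. H\"older's inequality in $x$ and then in $y$ bounds the right side by $C_\varepsilon+C\varepsilon^2n^\kappa$. It is therefore $o(n)$, a contradiction.

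For necessity take $\Gamma=2\Z^d\times\Z^d$, on which $\pi$ is a homomorphism by \eqref{composition}. Choose $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{m\in\Z^d}|\varphi(t+m)|^2=1$, so that $\G(\varphi,\Gamma)$ is orthonormal. Let $b_1,\dots,b_k$ be some of the coordinate basis vectors of $\Gamma$. With $(u_j)$ as in Lemma \ref{example}, define the tempered distribution
\[f=\sum_{j\in\Z^k}u_j\,\pi(j_1b_1+\dots+j_kb_k)\varphi.\]
Then $\langle f,\varphi\rangle=u_0\ne0$ and $\sum_i(\pi(b_i)+\pi(-b_i))f=(2k-1)f$. Write $z=z'+z''$, with $z'$ in the real span of the $b_i$ and $z''$ orthogonal to it. Since $V\varphi$ decreases rapidly,
\[|Vf(z)|\le C_L(1+|z'|)^{-(k-1)/2}(1+|z''|)^{-L}\qquad\text{for every }L>0.\]

Taking the $d$ time directions gives $f\in M^{p,1}$ whenever $p=\infty$ or $1-2/p>1/d$. Taking the $d$ frequency directions gives $f\in M^{1,q}$ whenever $q=\infty$ or $1-2/q>1/d$. Taking all $2d$ directions gives $|Vf(x,y)|\lesssim(1+|x|)^{-\alpha}(1+|y|)^{-\beta}$ for any $\alpha,\beta\ge0$ with $\alpha+\beta=d-\frac12$. In that case $f\in M^{p,q}$ whenever $\frac dp+\frac dq<d-\frac12$, that is, whenever $(1-2/p)+(1-2/q)>1/d$. These three examples cover all pairs $(p,q)$ excluded in the theorem.
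\end{proof}

\section{Proofs of auxiliary results}\label{aux}

\subsection{The dimension count}
The following lemma is a form of Thiele's observation; compare \cite[Section 4.2]{DG}.

\begin{lemma}\label{dimension}
Let $A\subset\Z^m$ be finite and nonempty. Let $(v_j)_{j\in\Z^m}$ be vectors in a complex vector space such that, for each $j$, there is a relation $\sum_{a\in A}c_{j,a}v_{j+a}=0$ with all $c_{j,a}\ne0$. Then
\[\dim\spn\{v_j: j\in\Z^m\cap[-n,n]^m\}\le Cn^{m-1}\qquad(n\ge1),\]
where $C$ depends only on $A$ and $m$.
\end{lemma}

\begin{proof}
Put $Q=\Z^m\cap[-n,n]^m$. Order $\Z^m$ lexicographically, and let $a_0$ be the largest element of $A$. Call $j\in Q$ \emph{interior} if $j-a_0+A\subset Q$. For interior $j$, the relation at $j-a_0$ expresses $v_j$ through vectors $v_i$ with $i\in Q$ and $i<j$. By induction along the finite ordered set $Q$, the whole span is generated by the vectors with non-interior indices. These indices lie within a bounded distance of the boundary of the cube, so there are $O(n^{m-1})$ of them.
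\end{proof}

\subsection{Bessel's inequality}
We include the short proof of this standard fact.

\begin{lemma}\label{bessel}
If $g\in C_c^\infty(\R^d)$, then $\sum_{\gamma\in\Gamma}|\langle h,\pi(\gamma)g\rangle|^2\le C\|h\|_2^2$ for all $h\in L^2(\R^d)$, where $C$ depends only on $g$ and $\Gamma$.
\end{lemma}

\begin{proof}
The entries of the Gram matrix of $\G(g,\Gamma)$ have modulus $|\langle g,\pi(\gamma-\gamma')g\rangle|$, which decreases rapidly in $\gamma-\gamma'$. By Schur's test this matrix is bounded on $\ell^2(\Gamma)$. Hence $c\mapsto\sum_\gamma c_\gamma\pi(\gamma)g$ is bounded from $\ell^2(\Gamma)$ to $L^2$. The lemma is the boundedness of its adjoint.
\end{proof}

\subsection{The maximal estimate}
We first obtain a mean value inequality with exponent $2$, and then lower the exponent by iteration. The second step is modeled on the Hardy--Littlewood inequality for small powers of harmonic functions, as in \cite[Section 9]{FS}.

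\begin{lemma}\label{maximal}
Let $0<p<2$ and let $f\in L^p(\R^d)$ satisfy \eqref{relation}. Then
\[\int_B(f_n^*)^p\lesssim n^{d-1}\|f\|_p^p,\]
uniformly over $n\ge1$ and balls $B$ of radius $1$.
\end{lemma}

\begin{proof}
We may assume that $\|f\|_p=1$ and that \eqref{relation} holds everywhere. Fix $t\in\R^d$ and set $\ell_\gamma(h)=(\pi(\gamma)^{-1}h)(t)$. Then
\[\ell_\gamma(\pi(\gamma)f)=f(t),\qquad |\ell_{\gamma'}(\pi(\gamma)f)|=|f(t-x_{\gamma-\gamma'})|,\]
so Theorem \ref{key} gives
\[n|f(t)|^2\le C\sum_{\gamma\in Q_{2n}}|f(t-x_\gamma)|^2,\]
with $C$ independent of $t$. Put $F_n(t)=\sum_{\gamma\in Q_n}|f(t-x_\gamma)|^p$. Applying the last inequality at each of the points $t-x_\gamma$, $\gamma\in Q_n$, we obtain
\begin{equation}\label{meanvalue}
f_n^*(t)^2\le\frac Cn\sum_{\gamma\in Q_{3n}}|f(t-x_\gamma)|^2\le C f_{3n}^*(t)^{2-p}\,\frac{F_{3n}(t)}n.
\end{equation}
By \eqref{slab},
\begin{equation}\label{Fn}
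\int_BF_n=\int_{\R^d}|f(s)|^p\,\big|\{\gamma\in Q_n: x_\gamma\in B-s\}\big|\,ds\lesssim n^d.
\end{equation}

Set $J_n=n^{1-d}\int_B(f_n^*)^p$ and $\theta=1-p/2\in(0,1)$. Since $(f_n^*)^p\le F_n$, \eqref{Fn} gives the preliminary bound $J_n\le C_1n$. Now raise \eqref{meanvalue} to the power $p/2$ and integrate over $B$. H\"older's inequality and \eqref{Fn} yield
\[\int_B(f_n^*)^p\lesssim\Big(\int_B(f_{3n}^*)^p\Big)^{\theta}\,\big(n^{d-1}\big)^{1-\theta}.\]
In other words, $J_n\le C_2J_{3n}^\theta$, where $C_2\ge1$ is independent of $n$ and $B$. After $k$ iterations,
\[J_n\le C_2^{1+\theta+\dots+\theta^{k-1}}\,(C_13^kn)^{\theta^k}.\]
The last factor tends to $1$ as $k\to\infty$, and hence $J_n\le C_2^{2/p}$.
\end{proof}

\subsection{Decaying solutions of a difference equation}
The examples above were built from the following classical construction; compare \cite{ER,Pu}.

\begin{lemma}\label{example}
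For every $k\ge1$ there is a sequence $(u_j)_{j\in\Z^k}$ with $u_0\ne0$ such that
\[\sum_{i=1}^k(u_{j+e_i}+u_{j-e_i})=(2k-1)u_j,\qquad |u_j|\lesssim(1+|j|)^{-(k-1)/2}.\]
\end{lemma}

\begin{proof}
For $k=1$ take $u_j=\cos(\pi j/3)$. For $k\ge2$, let $P(\xi)=2\sum_i\cos2\pi\xi_i$ and
\[\Sigma=\{\xi\in[-\tfrac12,\tfrac12]^k: P(\xi)=2k-1\}.\]
This set lies in $[-\frac16,\frac16]^k\setminus\{0\}$, where $\nabla P\ne0$ and the Hessian of $P$ is negative definite. Thus $\Sigma$ is a compact smooth hypersurface with nonvanishing Gaussian curvature. The Fourier transform of the surface measure $\sigma$ of such a hypersurface is $O(|\eta|^{-(k-1)/2})$ as $|\eta|\to\infty$ \cite[Chapter VIII, Section 3]{St}. The sequence $u_j=\int_\Sigma e^{2\pi i j\cdot\xi}\,d\sigma(\xi)$ has the required properties.
\end{proof}

\section{Additional remarks}

\begin{remark}
Demeter and Gautam deduce their results from a theorem on difference equations with bounded periodic coefficients \cite[Theorem 3.1]{DG}, valid for $0<p\le2$. That theorem also extends to the sharp range, and the coefficients need not be bounded.
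\end{remark}

\begin{theorem}\label{periodic}
Let $\Gamma_1$ and $\Lambda$ be lattices in $\R^d$, let $A\subset\Gamma_1$ be finite and nonempty, and let $\psi_a$, $a\in A$, be measurable $\Lambda$-periodic functions that are nonzero almost everywhere. Suppose that a nonzero measurable function $f$ satisfies
\[\sum_{a\in A}\psi_a(t)f(t+a)=0\quad\text{for almost every }t.\]
Then \eqref{linear} holds, and $f\notin L^p(\R^d)$ for every finite $p$ with $0<p\le\frac{2d}{d-1}$.
\end{theorem}

\begin{proof}
To prove \eqref{linear} we may assume $f\in L^2_{\rm loc}$. Choose a bounded fundamental domain $D$ for $\Lambda$ with $\int_D|f|>0$, and write $s=\{s\}+[s]$ with $\{s\}\in D$ and $[s]\in\Lambda$. In this proof $Q_n$ denotes the coordinate box in $\Gamma_1$.

For $t\in D$ and $\gamma\in\Gamma_1$, define $v_\gamma\in\C^\Lambda$ by $v_\gamma(\lambda)=f(t+\gamma-\lambda)$. By periodicity, for almost every $t$ we have $\sum_a\psi_a(t+\gamma)v_{\gamma+a}=0$ for all $\gamma$, with nonzero coefficients. By Lemma \ref{dimension}, the matrix with entries
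\[v_\gamma([t+\gamma'])=f(\gamma-\gamma'+\{t+\gamma'\}),\qquad\gamma,\gamma'\in Q_n,\]
has rank $O(n^{d-1})$, uniformly in such $t$. Multiply its columns by unimodular constants to make the diagonal nonnegative. Then \eqref{ranktrace} gives
\[\Big(\sum_{\gamma\in Q_n}|f(\{t+\gamma\})|\Big)^2\lesssim n^{d-1}\sum_{\gamma,\gamma'\in Q_n}|f(\gamma-\gamma'+\{t+\gamma'\})|^2.\]
Each map $t\mapsto\{t+\gamma\}$ preserves Lebesgue measure on $D$. Integrating, and using the Cauchy--Schwarz inequality on the left, we find
\[n^{2d}\Big(\int_D|f|\Big)^2\lesssim n^{2d-1}\sum_{\gamma\in Q_{2n}}\int_{D+\gamma}|f|^2\lesssim n^{2d-1}\int_{B_{Cn}}|f|^2.\]
This proves \eqref{linear}. The statement about $L^p$ follows as in Cases 1 and 2 of the proof of Theorem \ref{main}, with $\Gamma_1$ in place of $X_\Gamma$.
\end{proof}

\begin{remark}\label{gap}
It is natural to ask whether Theorem \ref{main} holds for all lattices with no lower bound on $p$. We have neither proved nor disproved this. The remaining case is that of $d\ge2$, a nondiscrete group $X_\Gamma$, and $0<p<\frac{2(d-1)}d$; there the truncation level $H_n$ in \eqref{truncated} is too large. For $p\ge1$ we can at least show that any given relation has no nonzero solution after almost every shear of the lattice.

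Precisely, let $S=\sum_ac_a\pi(a)$ be as in \eqref{relation}. For $s\in\R^d$, let $U_s$ be the Fourier multiplier with symbol $\exp(-\pi i\sum_js_j\xi_j^2)$. Then $S_s:=U_sSU_s^{-1}$ is a combination of shifts along the image of $\Gamma$ under the shear $(x_j,y_j)\mapsto(x_j+s_jy_j,y_j)$. We claim that \emph{for almost every $s$, the operator $S_s$ is injective on $L^p(\R^d)$ for all $1\le p\le2$.}

The kernel of $U_s$ has modulus $\prod_j|s_j|^{-1/2}$. Convolution with this function of $s$ maps $L^{4/3}(\R^d)$ to $L^4(\R^d)$, by the Hardy--Littlewood--Sobolev inequality in each variable. The usual $TT^*$ proof of the Strichartz estimates therefore gives
\[\big\|\,\|U_sw\|_\infty\big\|_{L^4_s(\R^d)}\lesssim\|w\|_2\]
uniformly over Schwartz functions $w$. Let $g$ be a Schwartz function. Since $S$ is injective on $L^2$, there are Schwartz functions $h_k$ such that $w_k:=g-S^*h_k$ satisfies $\|w_k\|_2\le2^{-k}$. For almost every $s$ we then have $U_sw_k\to0$ in $L^2\cap L^\infty$. For such $s$, if $f\in L^p$ and $S_sf=0$, then $\langle f,U_sg\rangle=\langle f,U_sw_k\rangle\to0$. Letting $g$ run over a countable dense subset of the Schwartz space proves the claim. The exceptional set of $s$ may depend on the coefficients $c_a$, so this does not settle the question even for almost every lattice.
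\end{remark}

\end{document}
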